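\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\hp}{\widehat{p}}

\title{The Price of Explainability for $k$-Medians: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clustering is explainable if it comes from a decision tree in which every
node compares one coordinate with a threshold. Gupta, Pittu, Svensson and Yuan
(FOCS 2023) proved that the Random Thresholds algorithm makes any $k$-medians
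clustering explainable while losing a factor of at most $1+H_{k-1}$ in
expectation, and that this factor is exact for the algorithm.

We give a short, self-contained proof of their theorem. The expected relative
increase in the cost of a point is at most the expected maximum of $k-1$
exponential random variables of mean one. These variables are positively
correlated, so that expectation is at most its value for independent
variables, which is $H_{k-1}$.
\end{abstract}

\section{Introduction}

In an optimal $k$-medians clustering, the reason that a point belongs to its
cluster can involve all of its coordinates at once. Dasgupta et
al.~\cite{DFMR20} proposed to describe the clusters by a decision tree with $k$
leaves, each node of which tests a single coordinate. The \emph{price of
explainability} is the worst-case factor by which this restriction raises the
optimal cost. They placed it between $\Omega(\ln k)$ and $O(k)$.

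Three groups~\cite{GJPS21,MS21,EMN22} then came close to the lower bound with
versions of the \emph{Random Thresholds} algorithm, which separates the centers
of a reference clustering by uniformly random cuts. Gamlath et
al.~\cite{GJPS21} conjectured that its exact ratio is $1+H_{k-1}$, where
$H_m=1+\frac12+\dots+\frac1m$. The conjecture was proved by Gupta, Pittu,
Svensson and Yuan~\cite[Theorem~1]{GPSY23}.

\begin{theorem}[Upper Bound for $k$-Medians]\label{thm:main}
For every reference $k$-medians clustering, Random Thresholds returns an
explainable clustering whose expected cost is at most $1+H_{k-1}$ times the
reference cost. In particular, the price of explainability for $k$-medians does
not exceed $1+H_{k-1}$.
\end{theorem}

Their proof~\cite[\S5]{GPSY23} differentiates the expected cost with respect to
the weights of the cuts and bounds the derivative by a recursively defined
pseudo-derivative. It then shows, through several inductions and a five-case
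analysis, that the pseudo-derivative does not decrease when centers are lifted
to a common distance. To our knowledge this is the only earlier proof of the
exact bound. Two easier analyses use exponential clocks, but they give the
weaker factors $\ln(k-1)+2\sqrt{1+\ln(k-1)}+2$ \cite[\S2]{GPSY23} and
$2\ln k+2$ \cite{MS23}.

We show that exponential clocks give Theorem~\ref{thm:main} in full, by an
argument shorter than either of these. It needs no derivatives, no deformation
of the instance and no case analysis.

\subsection{Outline and Technical Overview}

\paragraph{The starting point.}
We use the setup of~\cite[\S2]{GPSY23}. Fix a data point $x$ with reference
center $p^*$, group the cuts by the set of centers they separate from $x$, and
give each group an exponential clock. The cuts that separate a center $p$ from
both $x$ and $p^*$ have some total rate $\ell(p)$, and the first of them
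arrives at some time $Y_p$. For $x$ to be assigned to $p$, a cut separating $x$
from $p^*$ must arrive before time $Y_p$. The union bound over the group of
that cut, and the independence of its clock from the contest among the
surviving centers, also come from~\cite{GPSY23}. In place of their monotonicity
lemma we use a pairwise comparison of centers noted by Esfandiari et
al.~\cite[\S2.2]{EMN22}.

\paragraph{Charging to one maximum.}
The analysis in~\cite[\S2]{GPSY23} goes on to divide the centers into near and
far ones, estimate each far center by a quantile argument, and add up the
estimates by an entropy bound. Our contribution is to replace these steps. We
charge the final center $p$ only $\ell(p)$, since the rest of its distance to
$x$ is at most $\|p^*-x\|_1$. A clock of rate $z$ rings before $Y_p$ with
conditional probability at most $zY_p$, so the quantity to control is
$\ell(p)Y_p$. This is exponential with mean one, however near or far $p$ is. We
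bound it by $M=\max_p\ell(p)Y_p$, after which it no longer matters which center
wins.

\paragraph{The harmonic number.}
A union bound gives $\EE[M]\le 1+\ln(k-1)$. To get the exact constant, note
that the $Y_p$ are increasing functions of the same independent clocks. By a
classical correlation inequality~\cite{Har60,EPW67}, the worst case for $M$ is
then the independent one, in which $\EE[M]=H_{k-1}$. The case of that
inequality that we need follows directly from memorylessness, and we include
the proof.

\paragraph{Outline.}
We prove Theorem~\ref{thm:main} in \S\ref{sec:upper}. In \S\ref{sec:lower} we
check, on the known example, that the factor is exact for the algorithm.

\subsection{Further Related Work}

Gupta et al.~\cite{GPSY23} also prove a lower bound of $(1-o(1))\ln k$ for all
threshold trees, an upper bound of $O(k\ln\ln k)$ for $k$-means, and hardness
of approximation. Those results have separate proofs, which we do not revisit.
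In dimension $d$, Esfandiari et al.~\cite{EMN22} bound the price for
$k$-medians by $O(d\ln^2 d)$. Kulkarni~\cite{Kul26} transfers the guarantee of
Theorem~\ref{thm:main} to a deterministic algorithm that runs in polynomial
time when $k$ or $d$ is fixed.

\subsection{Preliminaries and Notation}

A \emph{reference clustering} of a finite data set $\cX$ in $\RR^d$ consists of
a set $U\subseteq\RR^d$ of $k$ distinct centers and a map $\pi:\cX\to U$. Its
cost is $\cost(\pi)=\sum_{x\in\cX}\|\pi(x)-x\|_1$.

\emph{Threshold Trees.} A \emph{cut} $(i,\theta)$ divides $\RR^d$ into
$\{y:y_i\le\theta\}$ and $\{y:y_i>\theta\}$. A \emph{threshold tree} $\cT$ is a
binary tree of regions in which the root is $\RR^d$ and each internal node is
divided between its children by a cut. If each leaf contains exactly one
center, let $\pi_\cT(x)$ be the center in the leaf of $x$. The leaves then
define an \emph{explainable clustering} of cost at most $\cost(\pi_\cT)$, as
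moving each center to the median of its cluster can only lower the cost.

\emph{Exponential Variables.} We write $X\sim\Exp(z)$ if $\Pr[X>t]=e^{-zt}$ for
$t\ge0$. We use three textbook facts (see, e.g.,~\cite{Kin93}).
\begin{itemize}
\item[(a)] A minimum of independent exponential variables is exponential, and
its rate is the sum of their rates.
\item[(b)] For $X\sim\Exp(z)$ and $s\ge0$, the law of $X$ given $X>s$ is the
law of $X+s$.
\item[(c)] If the arrivals of a Poisson process of rate $\lambda$ receive
independent labels, label $S$ having probability $z_S/\lambda>0$, then the
first arrival times of the labels are independent with laws $\Exp(z_S)$.
\end{itemize}

\section{Explainable $k$-Medians via a Maximum of Exponentials}
\label{sec:upper}

\subsection{The Algorithm and the Cost of One Point}

Let $[a,b]^d$, with $a<b$, contain $\cX$ and $U$. The Random Thresholds
algorithm starts from a tree with one leaf and draws cuts independently and
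uniformly from $\{1,\dots,d\}\times[a,b]$. Each cut is applied to every current
leaf in which it separates two centers. Almost surely, after finitely many cuts
each leaf contains exactly one center, and this tree $\cT$ is the output. We
let the sequence of cuts run forever, since later cuts change nothing.

\begin{theorem}[Cost of One Point]\label{thm:point}
Let $x\in\cX$ and $p^*\in U$, and write $\hp=\pi_\cT(x)$. Then
\[
  \EE\,\|\hp-x\|_1\le(1+H_{k-1})\,\|p^*-x\|_1 .
\]
\end{theorem}

Theorem~\ref{thm:main} follows by taking $p^*=\pi(x)$ and summing over
$x\in\cX$. For the rest of this section, $x$ and $p^*$ are fixed.

\subsection{Clocks and Pairwise Comparisons}

The \emph{type} of a cut is the set $S\subseteq U$ of centers that it separates
from $x$. Let $z_S$ be the total length of the set of cuts of type $S$ in
$\{1,\dots,d\}\times[a,b]$. Types with $z_S=0$ almost surely never occur, and
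we discard them. The cuts along coordinate $i$ that separate $p$ from $x$ form
an interval of length $|p_i-x_i|$, so
\begin{equation}\label{eq:dist}
  \|p-x\|_1=\sum_{S\ni p}z_S\qquad\text{for all }p\in U.
\end{equation}
Let the cuts arrive at the times of an independent Poisson process of rate
$d(b-a)$, and let the \emph{clock} $X_S$ be the time of the first cut of type
$S$. By~(c), the clocks are independent and $X_S\sim\Exp(z_S)$. Almost surely
they are distinct.

A cut separates two distinct centers $p$ and $q$ precisely when its type
contains exactly one of them. Say that $p$ \emph{beats} $q$ if, among these
types, the one with the smallest clock contains $q$. Of any two centers,
exactly one beats the other.

\begin{obs}[The Final Center]\label{obs:beats}
The center $\hp$ beats every other center.
\end{obs}

\begin{proof}
Consider the first cut that separates $\hp$ from a center $q$. When it arrives,
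the two centers still share a leaf, so the cut is applied to that leaf. The
point $x$ is always in the leaf of $\hp$, so it lies on the same side of the
cut as $\hp$. Hence the type of the cut contains $q$.
\end{proof}

For $p\in U$ define
\[
  \ell(p)=\sum_{S:\;p\in S,\;p^*\notin S}z_S ,
\]
and let $P=\{p\in U:\ell(p)>0\}$. Since $p^*\notin P$, we have $|P|\le k-1$.
Set
\[
  Y_p=\min_{S:\;p\in S,\;p^*\notin S}X_S\quad(p\in P),
  \qquad\qquad
  M=\max_{p\in P}\;\ell(p)\,Y_p ,
\]
with $M=0$ if $P$ is empty.

\subsection{Bounding the Excess Cost}

\begin{lemma}[Charging to the Maximum]\label{lem:charge}
$\EE[\ell(\hp)]\le\|p^*-x\|_1\cdot\EE[M]$.
\end{lemma}

\begin{proof}
For a type $T\ni p^*$ and a center $p\in P\setminus T$, let $B_{T,p}$ be the
event that $p$ beats all other centers of $U\setminus T$. For fixed $T$, these
events are disjoint.

Suppose that $\hp=p\in P$, and let $T$ be the type of the first cut that
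separates $p$ from $p^*$. By Observation~\ref{obs:beats}, $p$ beats $p^*$, so
$p^*\in T$, $p\notin T$ and $X_T<Y_p$. By the same observation, $B_{T,p}$
holds. As $\ell$ vanishes outside $P$,
\begin{equation}\label{eq:union}
  \EE[\ell(\hp)]\le\sum_{T\ni p^*}\;\sum_{p\in P\setminus T}
  \ell(p)\,\Pr[B_{T,p}\text{ and }X_T<Y_p].
\end{equation}
The clock $X_T$ plays no part in a comparison of two centers outside $T$,
because $T$ contains neither of them. It plays no part in $Y_p$, because
$p^*\in T$. So $B_{T,p}$ and $Y_p$ are determined by the other clocks, and
conditioning on those clocks gives
\[
  \ell(p)\,\Pr[B_{T,p}\text{ and }X_T<Y_p]
  =\EE\big[\one_{B_{T,p}}\,\ell(p)\,(1-e^{-z_TY_p})\big]
  \le z_T\,\EE\big[\one_{B_{T,p}}\,M\big],
\]
where we used $1-e^{-y}\le y$ and $\ell(p)Y_p\le M$. By disjointness, the inner
sum in~\eqref{eq:union} is at most $z_T\,\EE[M]$. Now sum over $T\ni p^*$
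using~\eqref{eq:dist}.
\end{proof}

\begin{lemma}[The Expected Maximum]\label{lem:max}
$\EE[M]\le H_{k-1}$.
\end{lemma}

\begin{proof}
Fix $t>0$, and for $p\in P$ let $A_p$ be the event $\ell(p)Y_p\le t$. By~(a),
$\Pr[A_p]=1-e^{-t}$. Let $A$ be any intersection of such events.

The event $A_p$ fails exactly when every clock in the definition of $Y_p$
exceeds $t/\ell(p)$. By independence and~(b), conditioning on this has the same
effect on the joint law of the clocks as adding $t/\ell(p)$ to those clocks and
leaving the others alone. Increasing clocks cannot turn $A$ from false to true.
Thus $\Pr[A\mid A_p\text{ fails}]\le\Pr[A]$, or equivalently
$\Pr[A\cap A_p]\ge\Pr[A]\Pr[A_p]$.

Intersecting the events one at a time, we get
$\Pr[M\le t]\ge\prod_{p\in P}\Pr[A_p]\ge(1-e^{-t})^{k-1}$. With the
substitution $u=1-e^{-t}$,
\begin{equation}\label{eq:harmonic}
  \EE[M]\le\int_0^\infty\Big(1-(1-e^{-t})^{k-1}\Big)\,dt
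  =\int_0^1\frac{1-u^{k-1}}{1-u}\,du
  =\sum_{j=0}^{k-2}\int_0^1u^j\,du=H_{k-1},
\end{equation}
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Split the sum~\eqref{eq:dist} for $\hp$ according to whether $S$ contains
$p^*$. This gives $\|\hp-x\|_1\le\|p^*-x\|_1+\ell(\hp)$. By
Lemmas~\ref{lem:charge} and~\ref{lem:max}, the last term has expectation at
most $H_{k-1}\|p^*-x\|_1$.
\end{proof}

\section{A Matching Lower Bound for the Algorithm}
\label{sec:lower}

The example in~\cite[\S5.1]{GPSY23} is the case in which the variables $Y_p$
are independent. Let $k\ge2$ and $D>1$, and take the centers $p^*=e_1$ and
$De_2,\dots,De_k$ in $\RR^k$. The data consist of $x=0$ and two points at each
center, so the nearest-center assignment costs $1$. In the output of the
algorithm each center is a median of its cluster, so the output costs
$\|\hp\|_1$.

The nonempty types are the singletons, with rate $1$ for $\{p^*\}$ and rate $D$
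for the others. Hence $M$ is the maximum of $k-1$ independent $\Exp(1)$
variables, it is independent of $X_{\{p^*\}}$, and~\eqref{eq:harmonic} holds
with equality. By Observation~\ref{obs:beats}, $\hp$ is the center with the
largest clock, so $\hp\ne p^*$ exactly when $X_{\{p^*\}}<M/D$. By dominated
convergence,
\[
  \EE\,\|\hp\|_1=1+(D-1)\,\EE\big[1-e^{-M/D}\big]
  \;\longrightarrow\;1+\EE[M]=1+H_{k-1}
  \qquad\text{as }D\to\infty .
\]
So the factor in Theorem~\ref{thm:main} is exact for Random Thresholds.

\end{document}
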